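\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}_{g,n}}
\newcommand{\Sim}{\mathcal{S}(S)}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finite rigidity of hyperbolic cone surfaces]{A short proof of finite marked length spectral rigidity of hyperbolic cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pan's theorem that finitely many lengths of non-peripheral simple closed geodesics determine a marked hyperbolic cone surface, including its cone angles and boundary lengths. Each boundary trace is obtained from a single linear equation, and the number of curves drops from $12g-12+32n$ to $9g-9+18n$. The proof also covers the five-holed sphere. For the two-holed torus the original statement is false, and we prove that the hyperelliptic involution is the only ambiguity.
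\vskip 10pt
\noindent Keywords: hyperbolic cone surfaces; marked length spectrum; trace identities; Teichm\"uller space.\\
\noindent AMS Mathematics Subject Classification (2020): 30F60, 53C24, 57K20.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a compact oriented surface $S=S_{g,n}$ with genus $g$ and boundary components $\Delta_1,\dots,\Delta_n$, where $n\geq1$ and $3g-3+n\geq1$. By a \emph{hyperbolic cone metric} we mean a hyperbolic metric on the interior of $S$ for which each $\Delta_i$ is a cone point of angle $\theta\in(0,\pi)$, a cusp, or a closed geodesic of length $l>0$. The \emph{boundary assignment} $\lambda(\Delta_i)$ is $-\theta$, $0$ or $l$, respectively.

Write $\T$ for the Teichm\"uller space of all such metrics up to isotopy, with the boundary assignments free to vary. Write $\Sim$ for the set of isotopy classes of \emph{non-peripheral} simple closed curves, those homotopic neither to a point nor to any $\Delta_i$. The geodesic length of $\alpha\in\Sim$ on $X\in\T$ is denoted by $l_X(\alpha)$.

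\subsection{Parametrization by non-peripheral curves}
A set of curves \emph{parametrizes} $\T$ if their lengths define an injective map on $\T$. Without cone points, finite parametrizing sets are classical as long as boundary geodesics may be used; see \cite{FLP}, and see \cite{Sch,Lu1,Ha} for the minimal numbers of curves. The difficulty in using only non-peripheral curves is to recover the boundary assignments. For geodesic boundary, McShane and Parlier \cite{MP} used trace identities to do so up to finitely many possibilities. They also found non-isometric four-holed spheres on which all non-peripheral simple lengths agree.

Pan \cite[Theorem A]{Pan} states that fewer than $12g-12+32n$ non-peripheral curves parametrize $\T$ when $g\geq1$, $n\geq1$ and when $g=0$, $n\geq6$. We prove:

\begin{theorema}
Suppose that $2g+n\geq5$ or $(g,n)=(1,1)$. Then $\T$ is parametrized by a set of at most $9g-9+18n$ non-peripheral simple closed curves.
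\end{theorema}

This bound is smaller than Pan's by $3g-3+14n>0$. The hypothesis allows $S_{0,5}$ and every surface in Pan's statement except $S_{1,2}$.

\subsection{The two-holed torus}
In the remaining case Pan's statement is false, and the following theorem replaces it. Let $\iota$ be the hyperelliptic involution of $S_{1,2}$, which exchanges $\Delta_1$ and $\Delta_2$.

\begin{theoremb}
Let $S=S_{1,2}$.
\begin{enumerate}[(a)]
\item For every $X\in\mathcal T_{1,2}$, each curve in $\Sim$ has the same length on $X$ and on $\iota^*X$. These two points are distinct if $\lambda(\Delta_1)\neq\lambda(\Delta_2)$.
\item There is a set of at most $15$ curves in $\Sim$ such that, if their lengths agree on $X$ and $X'$, then $X'=X$ or $X'=\iota^*X$.
\end{enumerate}
\end{theoremb}

\subsection{The method}
As in \cite{Pan}, we recover first the boundary assignments and then the twists, using families of curves related by Dehn twists. For the first step, Pan works inside one four-holed sphere. Trigonometric formulas, which depend on the boundary types, lead to a quartic polynomial. Its coefficients are found by interpolation, and a nonlinear system must then be solved for two assignments at once.

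Our observation is that one can twist the four-holed sphere itself inside $S$. This changes one of its boundary curves and keeps the other three. Fricke's trace identity is affine in the trace of the moving curve, and its slope is the trace of the opposite boundary curve. The unknown trace is therefore a quotient of two known quantities, given by formula \eqref{eq:boundary} for cone points, cusps and geodesic boundaries alike.

The other ingredients are classical, and we include their short proofs in order to cover cone points. The sign rule and the trace identity (Lemmas \ref{lem:sign} and \ref{lem:fricke}) go back to Fricke and Klein; see \cite{Lu1,Go}. Recovering twists by convexity (Lemmas \ref{lem:convex} and \ref{lem:twist}) is the usual proof of the $9g-9$ theorem \cite[Expos\'e 7]{FLP}, \cite[\S10.7]{FM}. No result of \cite{Pan} is used.

Section \ref{sec:cone} sets up traces on cone surfaces. Section \ref{sec:fn} recovers the twists and the boundary assignments. Section \ref{sec:rigidity} deduces Theorems A and B.

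\section{Hyperbolic cone metrics and traces}\label{sec:cone}

A subsurface of $S$ is always assumed to have no null-homotopic boundary curve. Two of its boundary curves may be isotopic in $S$. We need the following standard facts; see \cite[Theorem 4.1]{TWZ}, \cite[\S2]{DP}, and \cite{Bu} for the polygons.

\begin{proposition}[Pants decomposition]\label{prop:basic}
Let $X\in\T$.
\begin{enumerate}[(a)]
\item Each class in $\Sim$ contains a unique simple closed geodesic, which avoids the cone points. Disjoint non-isotopic curves have disjoint geodesics. Hence each pair of pants in $S$ is realized by a \emph{generalized Y-piece}, whose boundary components are geodesics, cusps or cone points.
\item A generalized Y-piece is the double of a convex hyperbolic polygon along three of its sides, the \emph{seams}. Between two seams the polygon has a perpendicular side of length $l/2$, an ideal vertex, or a vertex of angle $\theta/2$, according to the boundary component lying there. These data determine the polygon up to isometry.
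\end{enumerate}
\end{proposition}

\begin{defi}
For a curve $\alpha$ in $\Sim$ or a boundary component $\alpha$ of $S$, put
\[
w(\alpha)=w_X(\alpha)=
\begin{cases}
2\cos(\theta/2)&\text{for a cone point of angle }\theta,\\
2&\text{for a cusp},\\
2\cosh(l/2)&\text{for a geodesic of length }l.
\end{cases}
\]
\end{defi}

Knowing $w(\alpha)$ is equivalent to knowing the length or the boundary assignment of $\alpha$. Since $\theta<\pi$, we always have $w(\alpha)>0$. The metric has a holonomy representation $\pi_1(S)\to\mathrm{PSL}_2(\R)$, not necessarily discrete, and $w(\alpha)$ is the absolute value of the trace of the holonomy of $\alpha$.

\subsection{Signs on a generalized Y-piece}

\begin{lemma}[Signs]\label{lem:sign}
For any lift to $\mathrm{SL}_2(\R)$ of the holonomy representation of a pair of pants in $S$, the product of the three boundary traces is negative.
\end{lemma}

\begin{proof}
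Use the hyperboloid model in the space of traceless real $2\times2$ matrices, with the form $\langle M,N\rangle=\frac12\tr MN$. Let $N_1,N_2,N_3$ be the outward unit normals to the seams of the polygon in Proposition \ref{prop:basic}(b). Then $N_i^2=I$ and $\det N_i=-1$, and $N_i$ represents the reflection in the $i$th seam as an element of $\mathrm{PGL}_2(\R)$. For $i\neq j$, the product $\langle N_i,N_j\rangle$ equals $-\cosh(l/2)$, $-1$ or $-\cos(\theta/2)$, so it is negative.

The holonomies of the three boundary loops of the double are represented by $N_1N_2$, $N_2N_3$ and $N_3N_1$. These matrices have product $I$, so they define a lift whose three boundary traces are negative. Any other lift changes the signs of exactly two of them.
\end{proof}

\subsection{An identity on a generalized X-piece}
On a sphere with $m$ holes, join a base point to the holes by otherwise disjoint arcs. Loops which follow these arcs and go once around the holes give \emph{standard generators} $c_1,\dots,c_m$ with $c_1\cdots c_m=1$. The holes can be taken in any prescribed order. A product of two distinct generators, or of several consecutive ones, is freely homotopic to a simple closed curve enclosing exactly the corresponding holes. We use the same symbol for a loop and its free homotopy class.

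An \emph{X-piece} is a four-holed sphere $Y\subset S$ together with standard generators $(a,b,c,d)$. Each of the curves $ab$, $bc$, $ac$, $bd$ cuts $Y$ into two pairs of pants, and so belongs to $\Sim$. Thus four non-peripheral lengths determine the number
\[
H(Y)=w(ab)\,w(bc)-w(ac)-w(bd).
\]

\begin{lemma}[Fricke's identity]\label{lem:fricke}
$H(Y)=w(a)\,w(c)+w(b)\,w(d)$.
\end{lemma}

\begin{proof}
Lift the holonomies of $a,b,c$ to matrices $A,B,C$ of positive trace, and put $D=(ABC)^{-1}$. By Lemma \ref{lem:sign}, the traces of $AB$, $BC$ and $AC$ are negative. The same lemma gives $\tr D>0$, since $ab,c,d$ bound a pair of pants, and then $\tr BD<0$. Three applications of $\tr U\tr V=\tr UV+\tr UV^{-1}$ give
\begin{align*}
\tr(AB)\tr(CB)&=\tr(D^{-1}B)+\tr(AC^{-1})\\
&=\tr B\tr D-\tr(BD)+\tr A\tr C-\tr(AC).
\end{align*}
With the signs just found, this is the claim.
\end{proof}

\section{Recovering the Fenchel-Nielsen coordinates}\label{sec:fn}

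Let $\gamma\in\Sim$ and $t\in\R$. The Fenchel-Nielsen twist $X_t\in\T$ is obtained by cutting $X$ along the geodesic $\gamma$ and regluing after a shift by distance $t$. A shift by $l=l_X(\gamma)$ only changes the marking by a Dehn twist. So, with a suitable direction for the Dehn twist $T_\gamma$,
\begin{equation}\label{eq:dehn}
w_{X_t}(T_\gamma^k\delta)=w_{X_{t+kl}}(\delta)\qquad(\delta\in\Sim,\ k\in\mathbb Z).
\end{equation}

\begin{defi}
A curve $\delta\in\Sim$ is \emph{dual} to $\gamma$ if it crosses $\gamma$ exactly once, or if $\gamma=ab$ and $\delta=bc$ in some X-piece.
\end{defi}

\begin{lemma}[Convexity]\label{lem:convex}
If $\delta$ is dual to $\gamma$, then $f(t)=w_{X_t}(\delta)$ is strictly convex.
\end{lemma}

\begin{proof}
Conjugate so that the holonomy of $\gamma$ is diagonal and the shift is $E_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. If $\delta$ crosses $\gamma$ once, its holonomy on $X_t$ is $E_tM$ for a fixed matrix $M$, with trace
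\[
M_{11}e^{t/2}+M_{22}e^{-t/2}.
\]
The coefficients are not both zero, since $w_X(\delta)>0$.

In an X-piece, take $A,B,C,D$ as in Lemma \ref{lem:fricke}. The holonomy of $\delta$ on $X_t$ is $BE_tCE_t^{-1}$, with trace
\[
B_{11}C_{11}+B_{22}C_{22}+B_{21}C_{12}\,e^{t}+B_{12}C_{21}\,e^{-t}.
\]
Here no off-diagonal entry of $B$ vanishes. Otherwise, as $AB$ is diagonal, $A$ and $B$ would be both upper or both lower triangular. The sign of the trace is multiplicative on either triangular subgroup of $\mathrm{SL}_2(\R)$, so this would contradict Lemma \ref{lem:sign}. The same applies to $C$, as $CD$ is diagonal.

In both cases the trace has absolute value $f(t)>0$ for all $t$, so its sign is constant. Hence $f(t)=P+Qe^{\kappa t}+Re^{-\kappa t}$ with $\kappa>0$ and $(Q,R)\neq(0,0)$. Positivity as $t\to\pm\infty$ forces $Q,R\geq0$. Therefore $f''>0$.
\end{proof}

\subsection{Boundary assignments}

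\begin{lemma}[Boundary assignments]\label{lem:boundary}
Suppose that $2g+n\geq5$. For each boundary component $\Delta$ there is a set of at most $15$ curves in $\Sim$ whose lengths determine $w_X(\Delta)$ for all $X\in\T$.
\end{lemma}

\begin{proof}
Cut $S$ along $g$ disjoint curves to get a sphere with $m=2g+n$ holes. Choose standard generators $c_1,\dots,c_m$ with $c_1$ going around $\Delta$, and set
\[
\gamma=c_2c_3,\qquad \delta=c_3c_4\cdots c_{m-1}.
\]
Since $m\geq5$, the loops $(c_2,\ c_3,\ c_4\cdots c_{m-1},\ c_mc_1)$ are standard generators of an X-piece. So $\delta$ is dual to $\gamma$.

Let $Y$ be the X-piece with generators $(c_1,c_2,\delta,c_m)$. For $k=-1,0,1$, put $Y_k=T_\gamma^kY$, with the image generators, and $\delta_k=T_\gamma^k\delta$. The Dehn twist fixes all the holes, so the boundary curves of $Y_k$ are $\Delta,c_2,\delta_k,c_m$, in this order. By Lemma \ref{lem:fricke},
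\[
H(Y_k)=w(\Delta)\,w(\delta_k)+w(c_2)\,w(c_m).
\]
Taking the second difference in $k$ gives
\begin{equation}\label{eq:boundary}
w(\Delta)=\frac{H(Y_1)-2H(Y_0)+H(Y_{-1})}{w(\delta_1)-2w(\delta_0)+w(\delta_{-1})},
\end{equation}
where the denominator is positive by \eqref{eq:dehn} and Lemma \ref{lem:convex}. The right side involves five non-peripheral curves for each $k$.
\end{proof}

\subsection{Twists}

\begin{lemma}[Twists]\label{lem:twist}
There is a set of at most $3(3g-3+n)$ curves in $\Sim$ with the following property. If their lengths agree on $X$ and $X'$, and $X$ and $X'$ have the same boundary assignments, then $X=X'$.
\end{lemma}

\begin{proof}
Take a pants decomposition $\gamma_1,\dots,\gamma_{3g-3+n}$. After cutting along all $\gamma_j$ with $j\neq i$, the component containing $\gamma_i$ is a one-holed torus or a four-holed sphere. Choose in it a curve $\delta_i$ dual to $\gamma_i$. Our set consists of the curves $\gamma_i$, $\delta_i$ and $T_{\gamma_i}\delta_i$.

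By Proposition \ref{prop:basic}, corresponding generalized Y-pieces of $X$ and $X'$ are isometric. The isometries can be taken to preserve the orientation and each boundary component, so on each pair of pants they are isotopic to the identity. Only the gluings can differ. That is, $X'$ is obtained from $X$ by twisting some distance $t_i\in\R$ along each $\gamma_i$.

Fix $i$, put $l=l_X(\gamma_i)$, and let $f$ be the function of Lemma \ref{lem:convex} for $\gamma_i$ and $\delta_i$. Twists along the other $\gamma_j$ do not affect the lengths of $\delta_i$ and $T_{\gamma_i}\delta_i$. So the hypothesis and \eqref{eq:dehn} give $f(t_i)=f(0)$ and $f(t_i+l)=f(l)$. By strict convexity, $f(t+l)-f(t)$ is strictly increasing in $t$. Hence $t_i=0$.
\end{proof}

\section{Finite marked length spectral rigidity}\label{sec:rigidity}

\subsection{Rigidity over $\T$}

\begin{proof}[Proof of Theorem A]
We have $3(3g-3+n)+15n=9g-9+18n$. By Lemma \ref{lem:twist}, it is enough to determine the boundary assignments with at most $15n$ curves.

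\medskip
\textbf{Case 1.} $2g+n\geq5$. Apply Lemma \ref{lem:boundary} to each boundary component.

\medskip
\textbf{Case 2.} $(g,n)=(1,1)$. Let $a,b$ be simple loops crossing once, and lift their holonomies to $A,B$. Let $x,y,z,z'$ be the traces of $A$, $B$, $AB$, $AB^{-1}$. Their squares are determined by four non-peripheral lengths. Since $z+z'=xy$, so is $2zz'=x^2y^2-z^2-z'^2$. The commutator trace identity now determines
\[
w(\Delta_1)=|\tr[A,B]|=|x^2+y^2+z^2-xyz-2|=|x^2+y^2-zz'-2|.\qedhere
\]
\end{proof}

\subsection{Rigidity up to the hyperelliptic involution}
Realize $S_{1,2}$ as $\R^2/\mathbb Z^2$ with two small equal discs about $\pm(\frac14,\frac14)$ removed, and let $\iota(x,y)=(-x,-y)$.

\begin{proof}[Proof of Theorem B]
(a) It is well known that $\iota$ fixes every class in $\Sim$ (see \cite{Lu2}). We recall why, using \cite[\S3.3, \S4.2]{FM}. Regard the holes as punctures. The Dehn twists about the four curves $x=0$, $x=\frac12$, $y=0$, $y=\frac12$ generate the pure mapping class group. Indeed, they generate the quotient $\mathrm{SL}_2(\mathbb Z)$ in the Birman exact sequence, and the two quotients of twists about parallel curves are point pushes generating the kernel.

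The involution preserves these four curves and the orientation, so it commutes with every pure mapping class. Thus $T_{\iota\alpha}=\iota T_\alpha\iota^{-1}=T_\alpha$ for all $\alpha\in\Sim$, and so $\iota\alpha=\alpha$. It follows that $X$ and $\iota^*X$ have the same non-peripheral simple lengths, while their boundary assignments are exchanged.

(b) Cut $S$ along a non-separating curve $\alpha$. Make the resulting four-holed sphere into an X-piece in two ways, ordering the holes as $(\Delta_1,\alpha,\Delta_2,\alpha)$ and as $(\Delta_1,\Delta_2,\alpha,\alpha)$. By Lemma \ref{lem:fricke}, the corresponding values of $H$ are
\[
w(\Delta_1)\,w(\Delta_2)+w(\alpha)^2\qquad\text{and}\qquad\bigl(w(\Delta_1)+w(\Delta_2)\bigr)\,w(\alpha).
\]
So at most nine curves, including $\alpha$, determine the product and the sum of $w(\Delta_1)$ and $w(\Delta_2)$. Add the six curves of Lemma \ref{lem:twist}. If all these lengths agree on $X$ and $X'$, then $X'$ has the boundary assignments of $X$ or those of $\iota^*X$. By (a) and Lemma \ref{lem:twist}, it equals $X$ or $\iota^*X$.
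\end{proof}

\begin{remark}
The conflict between Theorem B and \cite{Pan} comes from \cite[Lemma 3.1]{Pan}. The equations from which two boundary assignments are recovered there are symmetric in the two unknowns when the other two boundary lengths are equal, as they always are on $S_{1,2}$. The construction of the Thurston metric in \cite{Pan} needs rigidity only for fixed boundary assignments. That is Lemma \ref{lem:twist}, which holds on $S_{1,2}$ as well.
\end{remark}

\end{document}
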